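\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Str}{\mathrm{Str}\,}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large Finite supersymmetric gauge theories in six dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the four-derivative $6D$, $\cN{=}(1,0)$ gauge theory coupled to hypermultiplets that cancel its chiral anomaly. Its $\beta$ function is derived to all orders of perturbation theory. It has the NSVZ form and is proportional to the one-loop coefficient. If some hypermultiplets have reversed statistics, this coefficient can be made zero for any simple gauge group. The resulting non-unitary theories are ultraviolet-finite and superconformal at every loop order, the coupling being a free parameter.
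\end{abstract}

\section{Introduction}

Interacting conformal theories in more than four dimensions are difficult to describe by a lagrangian. Six is the largest dimension that admits a superconformal algebra, but the Yang--Mills coupling is dimensionful there, and the known unitary examples are defined indirectly, through string theory. A dimensionless gauge coupling requires higher derivatives. One then loses unitarity in its usual form and gains a renormalizable perturbation theory.

An $\cN{=}(1,0)$ gauge theory of this kind was constructed by Ivanov, Smilga and Zupnik \cite{ISZ}. They proved its classical superconformal invariance and found a nonzero one-loop $\beta$ function. They also asked whether some extension of the theory is finite and remains superconformal after quantization.

The published results on this question concern one loop. The coefficient of \cite{ISZ} was confirmed in components \cite{CT} and with supergraphs \cite{BIMS}. The pure gauge theory has a chiral anomaly, which an adjoint hypermultiplet cancels \cite{anom}. Ordinary hypermultiplets respect the classical superconformal symmetry \cite{IS}, but they only increase the $\beta$ function \cite{CT,BIMS}. Buchbinder, Budekhina, Ivanov and Stepanyantz wrote the one-loop $\beta$ function as an integral of a double total derivative. On this basis they conjectured \cite{BBIS1} an exact formula like that of Novikov, Shifman, Vainshtein and Zakharov (NSVZ) \cite{NSVZ}. More recently, the same authors cancelled the one-loop divergence in the gauge multiplet sector by a non-minimally coupled higher-derivative hypermultiplet \cite{BBIS2}. The matter sector and the higher loops of that model were left open.

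In this article we treat all loop orders. Let the gauge group $G$ be simple. We couple the theory of \cite{ISZ} minimally to ordinary hypermultiplets in a representation $R_+$ and to hypermultiplets of reversed statistics in a representation $R_-$, which may be absent.\footnote{Such ``ghost'' matter is familiar in four dimensions, where it has also been used to cancel $\beta$ functions \cite{ghost}.} We require the chiral anomaly to cancel,
\begin{equation}
\tr_{R_+}F^4-\tr_{R_-}F^4=\tr_{\rm adj}F^4\qquad\text{for all }F\in{\rm Lie}\,G\,,
\label{anomfree}
\end{equation}
and put
\begin{equation}
b_0=11c_V+T(R_+)-T(R_-)\,,
\end{equation}
where $\tr_R\,T^AT^B=T(R)\delta^{AB}$ and $c_V=T({\rm adj})$. We obtain two results, both valid to all orders of perturbation theory.

First, with a higher-derivative cutoff $\Lambda$, the bare coupling $g_0$ of \cite{ISZ} runs according to
\begin{equation}
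\frac{dg_0}{d\ln\Lambda}=\frac{b_0\,g_0^3}{192\pi^3}\;\frac{1}{1+c_Vg_0^2/(32\pi^3)}\,.
\label{main}
\end{equation}
This is a formula of the type conjectured in \cite{BBIS1} for one adjoint hypermultiplet, and it holds for any anomaly-free matter.

Second, Eq.~(\ref{anomfree}) and the condition $b_0=0$ can be solved simultaneously for every $G$. The corresponding theories are finite and obey the superconformal Ward identities at arbitrary coupling. This answers the question of \cite{ISZ} in the affirmative within perturbation theory, at the price of $R_-\neq0$.

The reason behind both results is simple. The action of \cite{ISZ} is not a full superspace integral of a gauge-invariant superfield, but the regulator is. The measure $d^6x\,d^8\theta$ has dimension $-2$, and the theory has no gauge-invariant operator of dimension two. Hence the regulator can influence the low-energy coupling only through the one-loop graphs that it fails to regularize. This logic parallels the four-dimensional derivations of the NSVZ formula from the Wilsonian coupling and the rescaling anomaly \cite{SV}; for a derivation with higher derivatives see \cite{Step}.

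In Sect.~2 we define the regularized theory and show that it preserves gauge invariance and supersymmetry. In Sect.~3 we prove that the regulator decouples. Eq.~(\ref{main}) is derived in Sect.~4. In Sect.~5 we construct the finite theories and prove their superconformal invariance. Sect.~6 lists some open problems, and the Appendix classifies the local invariants and anomalies that we need.

\section{Regularized action}

\subsection{Gauge multiplet and matter}

We work in Euclidean space. The gauge multiplet consists of $A_M$, the gluino $\psi^{ai}$ and an $SU(2)$ triplet $\cD_I$. We denote its two-derivative and four-derivative actions by
\begin{align}
S_2&=\int d^6x\left[\tfrac14(F^A_{MN})^2-\tfrac12(\cD_I^A)^2+\dots\right],\nonumber\\
S_4&=\int d^6x\left[\tfrac12(\nabla_MF^A_{MN})^2-\tfrac12(\nabla_M\cD_I^A)^2+\dots\right].
\end{align}
In harmonic superspace $S_4\propto\int d\zeta^{-4}du\,\Tr(F^{++})^2$. The theory to be quantized is
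\begin{equation}
S=tS_4+S_H\,,\qquad S_H\propto\int d\zeta^{-4}du\;\tilde q^+\nabla^{++}q^+\,.
\label{action}
\end{equation}
The superfield $q^+$ is commuting in $R_+$ and anticommuting in $R_-$. Its physical components are scalars $f^i$ and spinors $\chi_a$. The sign of $t$ is immaterial in perturbation theory: $t=-1/g_0^2$ in the convention of \cite{ISZ}, and $t=1/g_0^2$ in that of \cite{CT}.

Both terms in (\ref{action}) are superconformal. For $S_4$ this is proved in \cite{ISZ}. The transformation laws given there have the form $\delta(d\zeta^{-4}du)=4\Omega\,d\zeta^{-4}du$, $\delta D^{++}=2(D^{++}\Omega)D^0$ and $\delta V^{++}=0$, with analytic $\Omega$. The choice $\delta q^+=-2\Omega q^+$ \cite{IS} gives $\delta(\nabla^{++}q^+)=-2\Omega\nabla^{++}q^+$, so $S_H$ is invariant too.

\subsection{The regulator}

We first record two properties of the free gauge multiplet. At a momentum with $p^2\ne0$ it has, for each color and modulo gauge transformations, $5+3$ bosonic and $8$ fermionic components $\Phi(p)$. They form the irreducible module of the Clifford algebra of the eight supercharges. Write the quadratic part of $S_2$ as $\frac12\int_p\langle\Phi,\Phi\rangle$, and any other gauge-invariant quadratic functional as $\frac12\int_p\langle\Phi,M(p)\Phi\rangle$. The supercharges act on $M$ by graded commutators, that is, as derivatives with respect to the Clifford generators.

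It follows that $M$ is supersymmetric only if $M\propto\mathbf 1$. Also, the product of all eight supercharges extracts the coefficient of the top Clifford element $(-1)^F$, which is proportional to the supertrace of $M$. Lorentz invariance and dimensions fix the remaining factor, and we normalize the measure so that
\begin{equation}
\int d^8\theta:\quad M\ \longmapsto\ p^4\,(\Str M)\,\mathbf 1\,.
\label{trace}
\end{equation}

Now replace (\ref{action}) by
\begin{equation}
S_\Lambda=tS_4+S_H+s\int d^6x\,d^8\theta\;U\,,\qquad U=\sum_{k=1}^n\Lambda^{-2k}U_k\,,\qquad n\ge4\,.
\label{reg}
\end{equation}
Here $U_k$ is a gauge-invariant scalar superfield of dimension $2k+2$. It is a polynomial in the field strengths and their covariant derivatives, built with commutators and one invariant scalar product. The quadratic gauge action is then that of $S_2$ multiplied by
\begin{equation}
K(p^2)=p^2\left[t+s\rho(p^2/\Lambda^2)\right],
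\label{K}
\end{equation}
where $\rho$ is a polynomial with $\rho(0)=0$. We require that $\rho$ has degree $n$, that $\rho(x)>0$ for $x>0$, and that $s/t>0$. By (\ref{trace}), an example is
\[
U=-\frac16\,\cD_I^A\left[\frac{\rho(-\nabla^2/\Lambda^2)}{-\nabla^2}\,\cD_I\right]^A,
\]
with $\cD_I$ promoted to a superfield. The action $\int\Tr F^{++}R(\Box/\Lambda^2)F^{++}$ of \cite{BBIS1} with polynomial $R$ is another example. The usual higher-derivative regularization \cite{Slavnov} has $s=t$, but we keep the two couplings independent for now.

\subsection{Slavnov identity}

We quantize in components, in the Wess--Zumino and Landau gauges, with the auxiliary fields of $q^+$ eliminated. Gauge invariance and supersymmetry are combined in the standard way \cite{White}. Besides the ghosts $c,\bar c$ and the multiplier $B$, one introduces constant ghosts $\eps^a_i$ and $\xi^M$ for supersymmetry and translations. An antifield $\phi^*$ is coupled to the total variation of each $\phi=A,\psi,\cD,f,\chi,c$. A term $\sim\eps^2\chi^{*2}$ accounts for the on-shell closure of the algebra on $\chi$. The complete action $\Sigma$ obeys $\cS(\Sigma)=0$, where
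\begin{equation}
\cS(\Gamma)=\int d^6x\sum_\phi\frac{\delta\Gamma}{\delta\phi^*}\frac{\delta\Gamma}{\delta\phi}+\left(\text{linear terms transforming }\bar c,\,B,\,\xi\right).
\end{equation}
The dimensions are $[\phi^*]=6-[\phi]$ and
\[
[A]=1,\quad[\psi]=\tfrac32,\quad[\cD]=[f]=2,\quad[\chi]=\tfrac52,\quad[c]=0,\quad[\bar c]=[B]=4,\quad[\eps]=-\tfrac12\,.
\]
The dimension of a local functional will mean that of its integrand, without the powers of $\Lambda$.

Below, $\Gamma$ generates the one-particle irreducible functions, and $X\cdot\Gamma$ generates those with one insertion of $X$. The linearization of $\cS$ at $\Gamma$ is $\cB_\Gamma$. Its classical value for $U=0$ is $\cB$, and $\cB_0=\cB|_{\eps=\xi=0}$ is the ordinary BRST operator. As usual, loop corrections do not depend on $B$ and $\xi$. They contain $\bar c$ only through $A_M^*+\partial_M\bar c$, which we rename $A^*_M$. We keep the rigid $G$, Lorentz and $SU(2)$ symmetries and the parity $q^+\to-q^+$ manifest, and we drop field-independent terms.

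We shall also add to $\Sigma$ a source term $\int d^6x\,d^8\theta\,jU'$. Here $U'$ is any gauge-invariant scalar superfield with an expansion in $1/\Lambda^2$ as in (\ref{reg}). The external scalar superfield $j$ is dimensionless, and its variation is included in $\cS$ and $\cB$. The part of the vertex functional linear in $j$ is denoted by $\Gamma_{U'}[j]$.

At fixed $\Lambda$ the theory is superrenormalizable. To see this, assign the weight $N=\frac12$ to $f,\chi$ and their antifields, $N=1$ to $\bar c$, $B$ and the other antifields, and $N=0$ to the rest. Every term of $\Sigma$ either has $N=1$ or is linear in $t,s,j$. An $L$-loop term of total weight $N$ is therefore homogeneous in $(t,s,j)$ of degree $1-L-N$. Its overall divergence is
\begin{equation}
\left(\Lambda^{2n}/s\right)^{L-1+N}\times\left(\text{a local polynomial in the fields, }j/s,\ \Lambda^2,\ \Lambda^{2n}t/s\right),
\label{count}
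\end{equation}
of total dimension six. Since $2n\geq8$, only $L=1$, $N=0$ is possible, and $t$ cannot appear.\footnote{The negative dimension of $\eps$ does no harm. At fixed ghost number each additional $\eps$ must be compensated by an antifield.} We call such local terms \emph{residual}. They are of one-loop order, involve only $A,\psi,\cD,c,\eps$ and $j/s$, and are polynomial in $\Lambda^2$ with numerical coefficients. We subtract the residual divergences minimally at the scale $\Lambda$ and allow finite residual counterterms.

The quantum action principle \cite{PS} states that $\cS(\Gamma)$, and the derivative of $\Gamma$ with respect to a parameter, are insertions of the corresponding classical expression plus local terms allowed by power counting. In our case these terms are residual. This is the mechanism used in \cite{Anselmi} to prove the Adler--Bardeen theorem.

Thus a possible anomaly is a residual functional of ghost number one annihilated by $\cB$. We use two results on the $\cB_0$ cohomology of local functionals without antifields \cite{BBH}. At ghost number zero it consists of integrals of gauge-invariant polynomials and of Chern--Simons terms. The latter are bosonic and cannot be Lorentz scalars in six dimensions. At ghost number one its Lorentz-invariant part consists of the chiral anomalies, one for each invariant quartic polynomial.

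At $j=0$, the part of the anomaly linear in $c$ is therefore a chiral anomaly, up to a counterterm. Its coefficient is an index and is not changed by the positive scalar factor that higher derivatives put in the gluino kinetic operator. It vanishes by (\ref{anomfree}), cf.\ \cite{anom}. What remains is gauge-invariant and linear in $\eps$, and it is removable by statement (C) of the Appendix. The part linear in $j$ is removable by the purely algebraic result of Sect.~3.1. With suitable finite residual counterterms we thus have, to all orders,
\begin{equation}
\cS(\Gamma)=0\,,\qquad\cB_\Gamma\,\Gamma_{U'}[j]=0\,.
\label{ST}
\end{equation}

\section{Decoupling of the regulator}

We write $\simeq$ for equality up to terms bounded by $\Lambda^{-1}$ times a power of $\ln\Lambda$. This is understood at each loop order, at fixed $t$, $s$ and generic momenta. In this Section we prove the following statement.

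\emph{Suppose that $\Gamma$ grows at most as a power of $\ln\Lambda$ through $L-1$ loops. Then, through $L$ loops,}
\begin{equation}
\Gamma_{U'}[j]\simeq\cB_\Gamma\left(Y[j]\cdot\Gamma\right),
\label{dec}
\end{equation}
\emph{where $Y[j]$ is a local, $\Lambda$-independent functional, linear in the antifields and linear in the fields.}

In other words, the source amounts to a linear redefinition of the fields. The hypothesis is empty for $L=1$ and will be verified for all $L$ in Sect.~4.1. It says that no operator of dimension less than six is generated, so it also ensures the infrared finiteness of the next order.

\subsection{Local terms}

Any local functional of dimension at most six that is linear in $j$ can be written uniquely as
\begin{equation}
X[j]=\int d^6x\,d^8\theta\;j(x,\theta)\,X(x,\theta)\,.
\end{equation}
Here $X(x,\theta)$ is a polynomial in $\theta$, $\eps$, the fields, the antifields and their derivatives. Its dimension is at most \emph{two}, with $[\theta]=-\frac12$. We claim that at ghost numbers zero and one $\cB X[j]=0$ implies $X[j]=\cB Y[j]$.

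Move the variation of $j$ onto $X(x,\theta)$ by parts, and expand in the total degree in $\theta$ and $\eps$. No part of $\cB$ lowers this degree. The part that preserves it is, up to a sign convention,
\begin{equation}
\cB_0+\eps^a_i\frac{\partial}{\partial\theta^a_i}\,.
\end{equation}
Its anticommutator with $\theta\,\partial/\partial\eps$ is the degree itself. Hence the lowest term of a closed $X$ can be removed by subtracting a $\cB$-exact functional whenever its degree is positive. The procedure terminates, because there are finitely many monomials of a given ghost number and bounded dimension.

The only possible obstruction is the term at $\theta=\eps=0$. It is an unintegrated $\cB_0$-closed polynomial of dimension at most two, so it contains no antifields. For simple $G$ the cohomology of such polynomials vanishes at ghost number one, and it consists of gauge-invariant operators at ghost number zero \cite{BBH}. But the lowest nonconstant gauge-invariant operator even in $q^+$ is $\Tr\psi\psi$, of dimension three. This proves the claim. The proof also works within the functionals with $N=0$, which is what was used in (\ref{ST}).

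When $X$ has ghost number zero, $Y$ has ghost number $-1$. Two antifields and a ghost have dimension at least $\frac{13}2$, so $Y$ contains one antifield. Put $j=j_0+\theta j_1+\theta^2j_2+\dots\,$. The rigid symmetries leave only the monomials
\begin{equation}
j_0\,\phi^*\phi\,,\quad j_1\,\psi^*A\,,\quad j_1\,\cD^*\psi\,,\quad j_1\,\chi^*f\,,\quad j_2\,\cD^*A\,.
\label{Y}
\end{equation}
All of them have dimension exactly six and are linear in the fields.

\subsection{Induction in the number of loops}

The propagators are rational functions in which $\Lambda$ is a large mass. We may therefore use the large mass expansion \cite{LME}. It states that, up to terms vanishing as $\Lambda\to\infty$, the effect of loop momenta of order $\Lambda$ is reproduced by local vertices of dimension at most six in the renormalized light theory. In particular, if an insertion is $\simeq0$ through $L-1$ loops, then at $L$ loops it is $\simeq$ a local functional of dimension at most six.

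At the tree level $\Gamma_{U'}[j]=O(\Lambda^{-2})$, so (\ref{dec}) holds with $Y=0$. Assume that it holds through $L-1$ loops with some $Y$, and set
\begin{equation}
E=\Gamma_{U'}[j]-\cB_\Gamma\left(Y[j]\cdot\Gamma\right).
\end{equation}
By the action principle $E$ is a local insertion, and $E\simeq0$ through $L-1$ loops. Hence $E^{(L)}\simeq X[j]$ with a local $X$. The coefficients of $X$ are pure powers of $\Lambda$, since they depend on no other scale.

By (\ref{ST}), $\cB_\Gamma E=0$. At order $L$ this relation contains $\cB X$ and the products of $E^{(l)}$, $l<L$, with $\Gamma^{(L-l)}$. For $l>0$ these products are $\simeq0$ by the hypothesis on $\Gamma$. For $l=0$ only the derivatives of $\Gamma^{(L)}$ with respect to antifields enter. A power divergence in them would be a local singlet of ghost number zero and dimension at most four containing an antifield, and there is none. So this product is $\simeq0$ as well.

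We conclude that $\cB X=0$. By Sect.~3.1, $X=\cB Y^{(L)}$ with $Y^{(L)}$ of the form (\ref{Y}). Its coefficients are dimensionless and hence independent of $\Lambda$. Adding $Y^{(L)}$ to $Y$ completes the induction.

For constant $j$ only the first monomial in (\ref{Y}) survives, and (\ref{dec}) becomes
\begin{equation}
\Gamma_{U'}[j]\simeq j\sum_\phi\gamma_\phi N_\phi\Gamma\,,\qquad
N_\phi=\int d^6x\left(\phi\frac{\delta}{\delta\phi}-\phi^*\frac{\delta}{\delta\phi^*}\right).
\label{const}
\end{equation}
Here $N_A$ also rescales $\bar c$ and $B$ together with $A^*$. For $f$ and $\chi$ the $\gamma_\phi$ are matrices commuting with $G$.

\section{Charge renormalization}

\subsection{Exact equations}

Let us differentiate $\Gamma$ with respect to $s$ and $\Lambda$. Classically this inserts $s\int U$ and $s\int U'$, where $U'=\Lambda\partial_\Lambda U$ up to a total derivative. By the action principle, $s\partial_s\Gamma$ and $\Lambda\partial_\Lambda\Gamma$ differ from $\Gamma_U[s]$ and $\Gamma_{U'}[s]$ by residual insertions. All four functionals are annihilated by $\cB_\Gamma$, so the residual terms are gauge-invariant and supersymmetric. By statement (A) of the Appendix they are combinations of $S_4$ and $\Lambda^2S_2$. Moreover, $S_4\cdot\Gamma=\partial_t\Gamma$, because no counterterm depends on $t$. Thus
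\begin{align}
s\partial_s\Gamma&=\Gamma_U[s]+a_s\,\partial_t\Gamma+m_s\Lambda^2S_2\cdot\Gamma\,,\label{ds}\\
\Lambda\partial_\Lambda\Gamma&=\Gamma_{U'}[s]+a_\Lambda\,\partial_t\Gamma+m_\Lambda\Lambda^2S_2\cdot\Gamma\,.\label{dL}
\end{align}
The four coefficients are \emph{one-loop numbers}, independent of $t$ and $s$.

We still have the freedom of a finite residual counterterm $\propto\Lambda^2S_2$, and we use it to set $m_\Lambda=0$. At one loop, (\ref{const}) and (\ref{dL}) then show that $\Gamma^{(1)}$ grows only logarithmically. Eq.~(\ref{ds}) in turn forces $m_s=0$.

Suppose now that $\Gamma$ grows logarithmically through $L-1$ loops. Then (\ref{const}) holds at $L$ loops. The right-hand side of (\ref{dL}) at that order involves only lower orders of $\Gamma$, so $\Gamma^{(L)}$ also grows logarithmically. This verifies the hypothesis of Sect.~3 for all $L$. In particular, no tuning of $S_2$ is needed beyond one loop.

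We arrive at
\begin{equation}
(s\partial_s-a_s\partial_t)\Gamma\simeq\sum_\phi\gamma^{s}_\phi N_\phi\Gamma\,,\qquad
(\Lambda\partial_\Lambda-a_\Lambda\partial_t)\Gamma\simeq\sum_\phi\gamma^{\Lambda}_\phi N_\phi\Gamma\,,
\label{RG}
\end{equation}
where the $\gamma$'s depend only on $t$ and $s$. The omitted terms are integrable in $\ln\Lambda$ at infinity. Therefore, after a rescaling of the fields, $\Gamma$ has a limit as $\Lambda\to\infty$, provided that
\begin{equation}
t+a_s\ln|s|+a_\Lambda\ln(\Lambda/\mu)
\label{inv}
\end{equation}
is held fixed. It remains to find the two numbers $a_s$ and $a_\Lambda$.

\subsection{One-loop coefficients}

At one loop the second equation in (\ref{RG}) identifies $a_\Lambda$ with the logarithmic charge renormalization, which does not depend on the regularization. It is known \cite{ISZ,CT,BIMS} that
$t(\mu)=t-\frac{11c_V+T(R)}{96\pi^3}\ln\frac\Lambda\mu$
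for ordinary hypermultiplets in a representation $R$. Reversing the statistics changes the sign of a matter loop. Hence
\begin{equation}
a_\Lambda=-\frac{b_0}{96\pi^3}\,.
\label{aL}
\end{equation}

To find $a_s$ we use a relation to the dimensionally reduced theory, an idea known from four dimensions \cite{red}. The one-loop integrands depend on the couplings only through $t/s$. The derivative $s\partial_s$ improves them by $k^{-2n}$ and makes the integrals absolutely convergent. We may thus compactify $x^5$ on a circle of radius $r\gg1/\Lambda$ and sum over the Kaluza--Klein number last.

Switch on a generic constant $A_5=\varphi$ in the Cartan subalgebra. Consider $x^5$-independent Cartan fields $A^A_\mu$, normalized so that the charges are the roots $\alpha$. Let $t^{AB}_{\rm eff}$ be the coefficient of $\frac12\partial_\mu F^A_{\mu\nu}\,\partial_\lambda F^B_{\lambda\nu}$ in their one-loop effective action at small momenta. It is gauge independent: a change of gauge redefines $A_\mu$ by $U(1)$-invariant terms, and this affects the two-point function only at order $p^6$. By (\ref{RG}), $s\partial_st_{\rm eff}^{AB}\to a_s\delta^{AB}$ as $\Lambda r\to\infty$.

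Matter and ghost loops do not depend on $s$, and the neutral modes do not couple to this background. The mode number $l$ of a root $\alpha$ has the same quadratic action as a charged multiplet of the reduced $5D$ theory with mass $m=\alpha\cdot\varphi+l/r$. In that theory $s\partial_s$ inserts $\int d^5x\,d^8\theta\,sU$. No additional term $\propto S_4$ arises, since the local one-loop terms in five dimensions have dimension at most five.

As in Sect.~3.1, such an insertion is determined, up to field redefinitions, by the expectation value of the lowest component of $sU$. This has a derivative expansion in the Abelian multiplets, which starts with a function $h(\varphi)$ of the scalars. The further terms give more than four derivatives after the $\theta$ integration. By (\ref{trace}) and (\ref{K}), the quadratic part of $U$ has $\Str M=\rho/k^2$. Contracting it with the propagator $1/K$ gives
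\begin{equation}
h=\frac12\sum_\alpha I(\alpha\cdot\varphi)\,,\qquad
I(m)=\int\frac{d^5k}{(2\pi)^5}\,\frac{w(k^2+m^2)}{(k^2+m^2)^2}\,,\qquad w=\frac{s\rho}{t+s\rho}\,,
\end{equation}
up to an irrelevant constant.

Next, $\delta\varphi$ is one of the five transverse components of $A_M$, so the functional $\frac12\int\delta\varphi^2$ has $\Str M=1/p^2$. By (\ref{trace}), its $\theta$ integral is precisely the quadratic part of $S_4$. The contribution of $h$ to the four-derivative coupling is therefore its Hessian. Summing over the modes and using $\sum_\alpha\alpha^A\alpha^B=c_V\delta^{AB}$, we find
\begin{equation}
s\partial_st^{AB}_{\rm eff}=\frac1{4\pi r}\sum_{\alpha,\,l}\alpha^A\alpha^B\,I''\!\left(\alpha\cdot\varphi+\frac lr\right)
\ \longrightarrow\ \frac{c_V}{2}\,\delta^{AB}\int_{-\infty}^{\infty}\frac{dm}{2\pi}\,I''(m)\,.
\end{equation}
At large $|m|$ one has $w\to1$ and $I'(m)\to-{\rm sign}(m)/(16\pi^2)$. Thus, for every choice of $U$,
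\begin{equation}
a_s=-\frac{c_V}{32\pi^3}\,.
\label{as}
\end{equation}

This value can be checked against the supergraph calculation of \cite{BBIS1}. In our normalization, the integrand in their Eq.~(3.18) is $\frac12c_V\,\partial_k^2[k^{-4}\ln(k^4R)]$. Substitute $R=1+s\rho/t$ and apply $s\partial_s$. The integral reduces to the flux of $\partial_k k^{-4}$ through a large five-sphere and equals $\frac12c_V(-4\pi^3)/(2\pi)^6$, in agreement with (\ref{as}).

Finally, set $s=t$ in (\ref{inv}). The quantity to be held fixed is
\begin{equation}
t-\frac{c_V}{32\pi^3}\ln|t|-\frac{b_0}{96\pi^3}\ln\frac\Lambda\mu\,.
\end{equation}
Differentiating it and putting $t=-1/g_0^2$, we obtain (\ref{main}).

For one ordinary adjoint hypermultiplet $b_0=12c_V$. In terms of $\alpha_0=\pm1/(4\pi t)$, the variable of \cite{BBIS1}, the result reads\footnote{In \cite{BBIS1} the residual divergences are removed by Pauli--Villars fields, whereas we subtract them directly. Beyond two loops the coefficients of a nonzero $\beta$ function may depend on such choices, and (\ref{main}) refers to our prescription. The identical vanishing of $\beta$ is invariant under redefinitions of the coupling.}
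\begin{equation}
\frac{d\alpha_0}{d\ln\Lambda}=\mp\frac{c_V\alpha_0^2}{2\pi^2}\;\frac1{1\mp c_V\alpha_0/(8\pi^2)}\,.
\end{equation}

\section{Finite theories}

\subsection{Matter content}

If $b_0=0$, then $a_\Lambda=0$. By (\ref{RG}), the limit $\Lambda\to\infty$ then exists at \emph{fixed} $t$ and $s$. Only the gauge-dependent normalization of the component fields has to be adjusted, as happens also in $\cN{=}4$ Yang--Mills theory in the Wess--Zumino gauge. Thus \emph{an anomaly-free theory (\ref{action}) is finite to all orders if and only if it is finite at one loop.}

With $R_-=0$ one always has $b_0>0$, so matter of reversed statistics is necessary within this class of theories. It is also sufficient. For any simple $G$ take
\begin{equation}
R_+={\rm Sym}^2({\rm adj})\,,\qquad R_-=\wedge^2({\rm adj})\oplus15\,{\rm adj}\,.
\label{univ}
\end{equation}
The characters of the symmetric and antisymmetric squares differ by $\tr_{\rm adj}\,e^{2F}$. Hence
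\[
\tr_{R_+}F^k-\tr_{R_-}F^k=(2^k-15)\,\tr_{\rm adj}F^k\,.
\]
For $k=4$ this is (\ref{anomfree}), and for $k=2$ it is the condition $b_0=0$.

For $SU(N)$ there is a solution with smaller representations,
\begin{equation}
R_+=(2N+1)\,{\rm adj}\,,\qquad R_-=32N\,({\rm fund})\oplus4N\wedge^2({\rm fund})\,.
\label{SUN}
\end{equation}
It is checked with the identities
\begin{align*}
\tr_{\rm adj}F^2&=2N\,\tr F^2\,,&\tr_{\rm adj}F^4&=2N\,\tr F^4+6(\tr F^2)^2\,,\\
\tr_{\wedge^2}F^2&=(N-2)\,\tr F^2\,,&\tr_{\wedge^2}F^4&=(N-8)\,\tr F^4+3(\tr F^2)^2\,,
\end{align*}
where $\tr$ refers to the fundamental representation. For $SU(2)$ the charged matter consists of five ordinary triplets and 64 doublets of reversed statistics.

\subsection{Superconformal invariance}

Without unitarity, scale invariance need not imply conformal invariance. In this subsection we prove that the theories with $b_0=0$ retain the whole symmetry $OSp(8^*|2)$. As in the classical proof of \cite{ISZ}, it suffices to treat the conformal supersymmetries, whose anticommutators give the special conformal transformations.

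Extend $\cS$ and $\Sigma$ by constant ghosts for dilatations ($\lambda$), conformal supersymmetry ($\eta$), and the Lorentz and $SU(2)$ rotations. We work to first order in these new ghosts. The only non-invariant term of (\ref{reg}) is the regulator. Let $\sigma=\lambda+\eta\theta$ be the local scale factor of the transformation. Under $\cB$ it transforms as a scalar superfield.

The variation of $U_k$ differs from that of a primary superfield of dimension two, whose integral is invariant, by two terms. One is $\sigma U_k$ times the excess dimension $2k$. The other is $D^i_a\sigma$ times a gauge-invariant superfield. Integrating the latter by parts and choosing the sign of $\sigma$ suitably, we obtain
\begin{equation}
\cS(\Sigma)=s\int d^6x\,d^8\theta\;\sigma\,U'\,,
\end{equation}
where $U'$ is gauge-invariant and equals $\Lambda\partial_\Lambda U$ up to a total derivative. We use this $U'$ in (\ref{dL}). The action principle and the power counting (\ref{count}) give
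\begin{equation}
\cS(\Gamma)=\Gamma_{U'}[s\sigma]+\left(\lambda\,\Delta_D+\eta^i_a\,\Delta^a_i\right)\cdot\Gamma\,.
\label{SC}
\end{equation}
Here $\Delta_D$ and $\Delta^a_i$ are residual functionals of the gauge multiplet. There are no similar terms for the rotations, which are manifest symmetries.

By dimensional analysis, the part of (\ref{SC}) linear in $\lambda$ is just (\ref{dL}). Hence $\Delta_D=a_\Lambda S_4=0$. Further, $\cB_\Gamma$ annihilates the left-hand side of (\ref{SC}) identically, and it annihilates $\Gamma_{U'}[s\sigma]$ by (\ref{ST}). It follows that $\cB(\eta^i_a\Delta^a_i)=0$. This means that $\Delta^a_i$ is invariant under gauge transformations, translations and Poincar\'e supersymmetry. It is fermionic, and its dimension is at most $\frac{11}2$ because $[\eta]=\frac12$. By statement (B) of the Appendix, $\Delta^a_i=0$.

Eq.~(\ref{dec}) now gives
\begin{equation}
\cS(\Gamma)\simeq\cB_\Gamma\left(Y[s\sigma]\cdot\Gamma\right).
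\end{equation}
The right-hand side is cancelled by the replacement $\Sigma\to\Sigma-Y[s\sigma]$. According to (\ref{Y}), this only adds linear terms to the transformation laws, namely the anomalous weights of the component fields and their superpartners. The superconformal Ward identities therefore hold in the limit $\Lambda\to\infty$, at every loop order and for arbitrary $t$.

\section{Conclusions}

We have derived the all-order $\beta$ function (\ref{main}) of the four-derivative $6D$ gauge theory with any anomaly-free set of minimally coupled hypermultiplets. For the spectra (\ref{univ}) and (\ref{SUN}) it vanishes, and the gauge coupling parametrizes a line of interacting $\cN{=}(1,0)$ superconformal theories. These are statements about Euclidean perturbation theory. The models are not unitary, and we have said nothing about their existence beyond the loop expansion.

Two questions seem natural.
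\begin{itemize}
\item Can matter of reversed statistics be avoided? In the model of \cite{BBIS2} the hypermultiplet has dimension one. Gauge-invariant operators of dimension two then exist, and the argument of Sect.~3.1 does not apply. By analogy with four dimensions one expects matter anomalous dimensions in the numerator of (\ref{main}), so that one-loop finiteness would have to be supplemented by further conditions.
\item What are the conformal data of the finite theories? The dimensions of their gauge-invariant operators are now well-defined power series in $g_0^2$. They can be calculated from Feynman graphs and compared with the constraints of six-dimensional superconformal symmetry.
\end{itemize}

\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix: $6D$ invariants and anomalies}

Let $X$ be the integral of a gauge-invariant polynomial in the gauge multiplet, without a constant term. Put $Q=\eps^a_iQ^i_a$ and suppose that $QX=0$. We prove three statements.
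\begin{itemize}
\item[(A)] If $X$ is an $\eps$-independent Lorentz and $SU(2)$ singlet of dimension at most six, it is a combination of $S_2$ and $S_4$.
\item[(B)] If $X$ is $\eps$-independent, fermionic and of dimension at most $\frac{11}2$, then $X=0$.
\item[(C)] If $X$ is a singlet linear in $\eps$, of even dimension at most six, then $X=QX'$ with a gauge-invariant local $X'$.
\end{itemize}

We use the method of closed superforms, see e.g.\ \cite{BHS}. Consider differential forms whose coefficients are gauge-invariant polynomials in the fields and polynomials in $\eps$. Let $\iota$ be the contraction with $v^M\propto\eps\gamma^M\eps$, normalized so that $\bd=d+Q+\iota$ is nilpotent. Two known results are needed.

The first is the covariant Poincar\'e lemma \cite{BBH}. An invariant form which is closed (in top degree, which has zero integral) is $d$ of an invariant form plus a characteristic form. The latter is an invariant polynomial in the two-form $F$, with constant forms as coefficients.

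The second is the cohomology $H^{p,q}$ of $\iota$ on constant $p$-forms of degree $q$ in $\eps$ \cite{MSX}. It vanishes for $p\ge4$. For $p\le3$ and $q\ge3$ it has $SU(2)$ spin $q/2$. As a Lorentz representation, $H^{3,q}$ is the symmetric power of order $q-2$ of the spinor representation carried by $\eps$ and $\psi$.

Write $X=\int\omega_6$. If no characteristic form intervenes, the first result extends $\omega_6$ step by step to $\omega=\omega_6+\omega_5+\dots+\omega_0$ with $\bd\omega=0$. Each step raises the degree in $\eps$ by one and lowers the dimension of the field-dependent coefficients by $\frac12$. The lowest nonzero component is $\iota$-closed. If it is $\iota$-exact, it is removed by subtracting a $\bd$-exact form. If all the components can be removed, then $\omega_6=Q\kappa_6+d\kappa_5$. In that case $X$ is $Q$-exact, and it is zero if it does not contain $\eps$. So only the classes with $p\le3$ have to be examined.

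\medskip\noindent\emph{Statement (C).} The coefficients of $\omega_6$ have dimension $d_0=\frac{13}2$ or $\frac92$. The closed $p$-forms met in the descent have coefficients of dimension $d_0+(p-5)/2$. A characteristic form could thus appear only for $d_0=\frac92$ and $p=4$, as $\Tr F^2$ times a Lorentz invariant quartic in $\eps$. There is no such invariant, since $SL(4)$ has no invariants of two vectors $\eps^a_1,\eps^a_2$.

A nontrivial class with $p\le3$ requires an operator of isospin $(7-p)/2$ and dimension at most $(7+p)/2$. The dimension of each field is at least twice its isospin, so $p=3$. The operators of isospin two and dimension at most five are $\cD\cD$, $\cD\nabla\cD$ and $\cD\psi\psi$. They belong to the Lorentz representations $\mathbf 1$, $\mathbf 6$ and $\mathbf 6\oplus\mathbf{10}$. But $H^{3,4}$ is a $\mathbf{10}$, and a singlet would need an operator in $\overline{\mathbf{10}}$. This proves (C).

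\medskip\noindent\emph{Statements (A) and (B).} By Sect.~2.2 the quadratic part of $X$ has $M\propto\mathbf 1$. In case (B) it vanishes, since $M$ is odd. In case (A) the factor is a polynomial in $p^2$ of degree at most one, as the $\cD\cD$ term shows, and we remove it by subtracting $S_2$ and $S_4$.

Suppose that what remains is not zero. Choose its integrand so that the least number $k$ of covariant fields in a monomial is as large as possible. The linearized part of order $k$ then has a nonzero integral. Otherwise it would be a sum of an exact and a characteristic form, whose covariant completions could be subtracted. Hence $k\ge3$, and this part is invariant under the linearized transformations. We apply the descent to it in the linearized theory.

All operators now have dimension at least $\frac92$. The only characteristic form is $d_{ABC}F^AF^BF^C$, with $d_{ABC}$ symmetric and invariant. It is the top component of the $\bd$-closed form
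\begin{equation}
P=d_{ABC}\,\bF^A\bF^B\bF^C\,,\qquad\bF=F+QA\,.
\end{equation}
The lowest component $P_3$ is cubic in $QA\propto\eps\gamma_M\psi\,dx^M$. Take a pure spinor, $\eps^a_i=\delta^a_1u_i$. Then $v=0$, while $P_3\propto d_{ABC}\,\psi^{2A}\psi^{3B}\psi^{4C}\ne0$, where $\psi^a=\psi^{ai}u_i$. In particular, $P_3$ is not $\iota$-exact.

In case (A) the coefficients of $Q\omega_6$ are fermionic, so no characteristic form appears. For $p\le3$ the coefficients of $\omega_p$ have dimension at most $3+p/2$. This leaves $p=3$ and an operator $\psi\psi\psi$ dual to $H^{3,3}$. It is symmetric in the $SU(2)$ indices and antisymmetric in the spinor indices, hence symmetric in color. Its class is that of $P_3$, and it is removed by subtracting $P$. Since the top component of $P$ integrates to zero, the part of order $k$ has zero integral, a contradiction.

In case (B) the descent gives $\bd\omega=\ell(\eps)P$ with some linear function $\ell$. For $p\le3$ the coefficients of $\omega_p$ would have dimension at most four, so $\omega_p=0$. The three-form part of the equation is then $\iota\omega_4=\ell(\eps)P_3$. The left-hand side vanishes on pure spinors, and these span the space of $\eps$. Hence $\ell P=0$ and $\omega$ is closed. It has no components with $p\le3$, so it can be removed entirely, and we reach the same contradiction. This proves (A) and (B).

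\begin{thebibliography}{99}

\bibitem{ISZ} E.A.~Ivanov, A.V.~Smilga and B.M.~Zupnik, Nucl.\ Phys.\ B {\bf 726} (2005) 131, hep-th/0505082 (revised version).

\bibitem{CT} L.~Casarin and A.A.~Tseytlin, JHEP {\bf 08} (2019) 159, arXiv:1907.02501.

\bibitem{BIMS} I.L.~Buchbinder, E.A.~Ivanov, B.S.~Merzlikin and K.V.~Stepanyantz, arXiv:2004.12657; arXiv:2007.02843.

\bibitem{anom} A.V.~Smilga, hep-th/0606139; S.M.~Kuzenko, J.~Novak and I.B.~Samsonov, arXiv:1708.08238.

\bibitem{IS} E.A.~Ivanov and A.V.~Smilga, hep-th/0510273.

\bibitem{BBIS1} I.L.~Buchbinder, A.S.~Budekhina, E.A.~Ivanov and K.V.~Stepanyantz, arXiv:2503.18532.

\bibitem{NSVZ} V.A.~Novikov, M.A.~Shifman, A.I.~Vainshtein and V.I.~Zakharov, Nucl.\ Phys.\ B {\bf 229} (1983) 381.

\bibitem{BBIS2} I.L.~Buchbinder, A.S.~Budekhina, E.A.~Ivanov and K.V.~Stepanyantz, arXiv:2603.27567.

\bibitem{ghost} Y.~Nakayama, arXiv:1506.05208; M.~Buican and Z.~Laczko, arXiv:1711.09949; S.~Hellerman, S.~Maeda, D.~Orlando, S.~Reffert and M.~Watanabe, arXiv:1804.01535.

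\bibitem{SV} M.A.~Shifman and A.I.~Vainshtein, Nucl.\ Phys.\ B {\bf 277} (1986) 456; N.~Arkani-Hamed and H.~Murayama, JHEP {\bf 06} (2000) 030, hep-th/9707133.

\bibitem{Step} K.V.~Stepanyantz, Eur.\ Phys.\ J.\ C {\bf 80} (2020) 911.

\bibitem{Slavnov} A.A.~Slavnov, Nucl.\ Phys.\ B {\bf 31} (1971) 301; Theor.\ Math.\ Phys.\ {\bf 13} (1972) 1064.

\bibitem{White} P.L.~White, Class.\ Quant.\ Grav.\ {\bf 9} (1992) 1663; N.~Maggiore, O.~Piguet and S.~Wolf, Nucl.\ Phys.\ B {\bf 458} (1996) 403.

\bibitem{PS} O.~Piguet and S.P.~Sorella, \emph{Algebraic Renormalization}, Springer, 1995.

\bibitem{Anselmi} D.~Anselmi, arXiv:1402.6453.

\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, Phys.\ Rept.\ {\bf 338} (2000) 439, hep-th/0002245.

\bibitem{LME} V.A.~Smirnov, Commun.\ Math.\ Phys.\ {\bf 134} (1990) 109; for the same expansion applied to a cutoff, see K.~Symanzik, Nucl.\ Phys.\ B {\bf 226} (1983) 187.

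\bibitem{red} M.T.~Grisaru, B.~Milewski and D.~Zanon, Phys.\ Lett.\ B {\bf 155} (1985) 357; A.V.~Smilga and A.I.~Vainshtein, Nucl.\ Phys.\ B {\bf 704} (2005) 445.

\bibitem{BHS} G.~Bossard, P.S.~Howe and K.S.~Stelle, Gen.\ Rel.\ Grav.\ {\bf 41} (2009) 919.

\bibitem{MSX} M.V.~Movshev, A.~Schwarz and R.~Xu, arXiv:1106.0335, Sect.~6.

\end{thebibliography}

\end{document}
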